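# Lower bounds for matrix factorization from Galois conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kumar and Volk constructed, in time $\exp(n^{1-\Omega(1/d)})$, matrices whose depth-$d$ linear circuits have size $\Omega(n^{1+1/(2d)})$. We construct, in polynomial time and over field extensions of polynomial degree, matrices that need size $n^{E_d^*-\varepsilon}$, where
$$E_d^*=\frac{d+1+\sqrt{(d-1)^2+4}}{2d}.$$
This improves the best polynomial-time exponent at every depth $d\ge2$. At depth two it gives $n^{1.309}$, exceeding both Kumar and Volk's $n^{1.25}$ and the polynomial-time record $n^{1.207}$. We also show that almost every entry of these matrices must be changed to reduce the rank to $n^{1/2-\varepsilon}$. Like the previous record, our results rely on the planar case of a theorem from a 2026 OpenAI preprint on the asymptotic spectrum of tensors.

## 1. Introduction

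The size of a linear circuit is its number of edges. A factorization $M=A_1\cdots A_d$ with $s$ nonzero entries in total is a depth-$d$ circuit of size $s$. Logarithms are binary, and $[m]=\{0,\dots,m-1\}$.

### 1.1 Previous results

**Circuits.** Superconcentrator arguments give lower bounds of the form $n^{1+o(1)}$ for explicit matrices [RT00]. Building on Shoup and Smolensky [SS96], Kumar and Volk [KV19] obtained $\Omega(n^{1+1/(2d)})$ with construction time $\exp(\widetilde O(n^{1-1/(2d)}))$. Over a finite field, their entries lie in an extension of similarly large degree. With other parameters, their proof gives the exponent $\tau+(2-\tau)/d$ in time $\exp(\widetilde O(n^\tau))$.

In 2026, OpenAI's Euclidean spectral prices [OAIa, OAIb] led to polynomially superlinear bounds for explicit matrices. The best exponent I know of is
$$E_d=\frac{1+\sqrt{(d-1)^2+1}}{d}.$$
Tomar [Tom26, Theorems A and B] proves the bound $n^{E_d-o(1)}$ for abelian character tables and for Kronecker products of invertible $2\times2$ matrices with nonzero entries. He credits the character-table case to two earlier public notes. Ye [Ye26] extends the depth-two bound to unbalanced degree trade-offs. All these bounds depend on Theorem F in Section 2.

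**Rigidity.** The rigidity of a matrix at rank $r$ is the number of entries that must be changed to reduce its rank to at most $r$.

- The classical explicit bound is $\Omega(\frac{n^2}{r}\log\frac nr)$ [Fri93, SSS97]. Using Theorem F, [Tom26] obtains $\frac{n^2}{r}2^{\Omega(\sqrt{\log r})}$.
- Random Toeplitz matrices have rigidity $\Omega(n^3/(r^2\log n))$ for $\sqrt n\le r=o(n)$ [GT18].
- Rigidity $\Omega(n^2)$ is known at a superlogarithmic rank for Walsh–Hadamard matrices [Alm26], and at rank $2^{\Omega(\log n/\log\log n)}$ using an NP oracle [BHPT20]. It is known at rank $\Omega(\sqrt n)$ using $n$ algebraically independent numbers [Lok00].

### 1.2 New results

For integers $q\ge3$ and $k\ge1$, put
$$n=q^k,\qquad g=q^2+1,\qquad D=g^{kq^2}\le n^{3q^2}.$$
Write $x_i,y_i$ for the base-$q$ digits of $x,y\in[n]$. Define the $n\times n$ matrix
$$M(\alpha)_{x,y}=\alpha^{\nu(x,y)},\qquad \nu(x,y)=\sum_{i\in[k]}g^{\,iq^2+x_iq+y_i}<D .$$
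Call $\alpha$ *admissible* if its degree over the prime field is at least $D$. Transcendental elements are allowed.

For constant $q$, this is a deterministic polynomial-time construction. In characteristic zero, take $\alpha=2^{1/D}$. Over a fixed $\mathbb F_p$, take a root of an irreducible polynomial of degree $D$, found by Shoup's algorithm [Sho90]. As in [KV19], field elements are written in the basis of powers of $\alpha$.

In the following theorems, $q$ is any sufficiently large constant, depending only on the stated parameters. The integer $k$ is sufficiently large and $\alpha$ is admissible. Circuits and matrices may be over any field containing $\alpha$. All three theorems use Theorem F.

**Theorem 1 (circuits).** *Let $d\ge2$ and $\varepsilon>0$. Every depth-$d$ linear circuit for $M(\alpha)$ has more than $n^{E_d^*-\varepsilon}$ edges.*

Padding with zeros extends Theorem 1 to orders that are not powers of $q$. The exponents, truncated to three decimals, compare as follows.

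| | Construction time | $d=2$ | $d=3$ | $d=4$ | large $d$ |
|---|---|---|---|---|---|
| [KV19] | $\exp(\widetilde O(n^{1-1/(2d)}))$ | 1.250 | 1.166 | 1.125 | $1+\frac1{2d}$ |
| [Tom26] and earlier notes | polynomial | 1.207 | 1.078 | 1.040 | $1+\frac{1+o(1)}{2d^2}$ |
| **Theorem 1** | **polynomial** | **1.309** | **1.138** | **1.075** | $1+\frac{1+o(1)}{d^2}$ |

At every depth, the trade-off of [KV19] needs $\tau>0.618$ to reach $E_d^*$.

Theorem 1 follows from a rigidity bound.

**Theorem 2 (rigidity).** *Let $\frac12\le\rho<1$ and $0\le\beta<2\sqrt{\rho(1-\rho)}$. Then $M(\alpha)$ is not the sum of a matrix of rank at most $n^\rho$ and a matrix with at most $n^{1+\beta}$ nonzero entries.*

**Theorem 3 (almost every entry must change).** *Let $0<\varepsilon<\frac12$. Every matrix of rank at most $n^{1/2-\varepsilon}$ agrees with $M(\alpha)$ in at most $n^{2-\varepsilon^2/5}$ entries.*

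I know of no earlier polynomial-time construction with rigidity $\Omega(n^2)$ at rank $n^{\Omega(1)}$.

**Limitations.**

1. Theorem F comes from a preprint and is not reproved here. Our results are conditional on it in the same way as the previous record.
2. For $d\ge3$, our exponent is below the $1+1/(2d)$ that [KV19] reaches in subexponential time. We do not obtain $n^{1+\Omega(1/d)}$ in polynomial time.
3. Our entries lie in an extension of polynomial degree, even in characteristic zero. The matrices of [Tom26] need no growing extension.

### 1.3 The idea

The method of [OAIb, Tom26] places two copies of the row index and two copies of the column index at the corners of a rectangle. It then evaluates a "price" of the resulting tensor. Character tables already have the largest possible price, so changing the matrix alone cannot improve that argument.

We change the tensor. A decomposition of $M(\alpha)$ into a low-rank part and a sparse part gives such a decomposition for every Galois conjugate, and all the sparse parts have the same support. We combine the conjugates into one tensor, storing the conjugate's index at the two bottom corners only.

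The main new step, Proposition 6, is a lower bound on the price of this tensor. It uses the identity $[\partial/\partial t_u,\,t_v]=\delta_{uv}$.

## 2. Prices

Work over an algebraically closed field $K$ containing all scalars under consideration.

A *tensor placed on* a finite set $Z\subset\mathbb R^2$ is an element of $\bigotimes_{P\in Z}V_P$, where the $V_P$ are finite-dimensional $K$-spaces. We may enlarge $Z$ by adding one-dimensional spaces. Tensor products and direct sums are formed point by point. Write $S\le T$ if $S$ is a *restriction* of $T$, meaning that it is obtained by applying a linear map at each point.

The symbol $|x\rangle_P$ denotes a basis vector in a tensor factor of $V_P$, and $|x\rangle_{P,Q}$ abbreviates $|x\rangle_P|x\rangle_Q$. We say that the *label* $x$ is *held* at these points. The tensor $\sum_{x\in[m]}|x\rangle_{P,Q}$ is a *wire* of dimension $m$. Euclidean distance is written $|PQ|$.

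A *spectral point* on $Z$ is a nonnegative function on tensors placed on $Z$. It is monotone under restriction, additive under direct sums, multiplicative under tensor products, and equal to $1$ on the scalar $1$.

The following is the two-dimensional case of [OAIa, Theorem 1.2]. I take it from [Tom26], where it is called Hypothesis F, and write it in the notation above.

**Theorem F (OpenAI).** *There is a real-valued function $\operatorname{pr}$ on nonzero tensors placed in the plane, extended by $\operatorname{pr}(0)=-\infty$, with these properties.*

- *For every finite $Z$ with $|Z|\ge2$, there is $W_Z>0$ such that $2^{\operatorname{pr}/W_Z}$ is a spectral point on $Z$.*
- *A wire of dimension $2$ between $P$ and $Q$ has price $|PQ|$.*

We use only the following consequences.

- **(P1)** If $S\le T$, then $\operatorname{pr}(S)\le\operatorname{pr}(T)$.
- **(P2)** $\operatorname{pr}(S\otimes T)=\operatorname{pr}(S)+\operatorname{pr}(T)$.
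- **(P3)** A tensor on two points $P,Q$ with matrix rank $r$ has price $|PQ|\log r$.
- **(P4)** For tensors in a common space placed on $Z$,
$$\operatorname{pr}(T_1+\dots+T_J)\le\max_i\operatorname{pr}(T_i)+(|Z|-1)\operatorname{diam}(Z)\log J .$$
- **(P5)** If $T$ degenerates to $S$, then $\operatorname{pr}(S)\le\operatorname{pr}(T)$.

Here $T$ *degenerates* to $S$ if local maps whose entries are Laurent polynomials in $\lambda$ send $T$ to $S+\lambda S_1+\dots+\lambda^cS_c$.

Properties (P1) and (P2) are immediate. For (P3), sandwich powers of $r$ between powers of $2$.

For (P4), a sum is a restriction of the direct sum, so the loss is at most $W_Z\log J$. Moreover, $W_Z$ is the price of $1\oplus1$ on $Z$. This tensor is a restriction of a star of $|Z|-1$ wires of dimension $2$.

For (P5), interpolation writes $S^{\otimes j}$ as a sum of $cj+1$ restrictions of $T^{\otimes j}$. Apply (P4), divide by $j$, and let $j\to\infty$.

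The *cost* of an operation is an upper bound on the increase in price. The following operations at a single point are restrictions, so they are free:

- creating a new label, by tensoring with $\sum_x|x\rangle$;
- duplicating a label;
- erasing a copy of a label, by $|x\rangle\mapsto1$;
- applying a scalar or linear map that depends on the labels held there.

The next two lemmas are known in substance. We prove them so that Theorem F is the only result imported from these preprints. The first combines forms of the copying inequality and the mean-width law of [OAIa]. I recall the square-weight degeneration in its proof from OpenAI's 2026 work on the matrix multiplication exponent.

**Lemma 4 (copying).** *Let $T=\sum_{j\in[m]}T_j\otimes|j\rangle_{P,Q}$. Giving further copies of $j$ to $X$ and $Y$ costs at most*
$$\tfrac12\big(|PX|+|XY|+|YQ|-|PQ|\big)\log m.$$
*The four points need not be distinct.*

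*Proof.* It suffices to show that one further copy at $X$ costs at most
$$\tfrac12\big(|PX|+|QX|-|PQ|\big)\log m.\tag{1}$$
The lemma then follows by applying (1) to $(P,Q,X)$ and then to $(Q,X,Y)$.

If $X\in\{P,Q\}$, the copy is free. If $P=Q$, add a wire from $P$ to $X$, and keep at $P$ only the terms in which its label equals $j$. So assume that the three points are distinct.

Let $I_m=\sum_{j\in[m]}|j\rangle_{P,Q,X}$. As in (P3), $\operatorname{pr}(I_m)=w\log m$ for a constant $w$. Three wires of dimension $m$ on the sides of a triangle form the $m\times m$ matrix multiplication tensor. By Strassen [Str87], this tensor degenerates to $I_{\lceil3m^2/4\rceil}$. Letting $m\to\infty$ gives
$$w\le\tfrac12(|PX|+|QX|+|PQ|).$$

By evaluation and interpolation, the polynomial multiplication tensor
$$\sum_{u,i\in[m]}|u\rangle_P\,|u+i\rangle_Q\,|i\rangle_X$$
is a restriction of $I_{2m-1}$. Tensor it with $T$ and apply
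$$|j,u\rangle_P\mapsto\lambda^{2ju-j^2}|j,u\rangle_P,\qquad
|j,v\rangle_Q\mapsto\lambda^{-2j(v-j)}|j,v-j\rangle_Q,\qquad
|i\rangle_X\mapsto\lambda^{i^2}|i\rangle_X.$$
Since $v=u+i$, the total exponent of $\lambda$ is $(i-j)^2$. The constant term is therefore the desired tensor $T^+$, times a wire of dimension $m$ from $P$ to $Q$. Hence
$$\operatorname{pr}(T^+)+|PQ|\log m\le\operatorname{pr}(T)+w\log(2m).$$
Apply this to $T^{\otimes N}$, whose label takes $m^N$ values. Dividing by $N$ and letting $N\to\infty$ proves (1). ∎

Let $\ell$ be an integer invertible in $K$, and let $\omega$ be a primitive $\ell$-th root of unity. For linearly independent $U,V\in\mathbb R^2$ of equal length, define
$$\mathcal F(U,V)=\sum_{x,y\in[\ell]}\omega^{xy}\,|x\rangle_{U,V}\,|y\rangle_{-U,-V}.$$

**Lemma 5 (cf. [OAIb, Theorem 2.2]).** *If $|U|=|V|=c$, then $\operatorname{pr}(\mathcal F(U,V))\ge(2c+|U-V|)\log\ell$.*

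*Proof.* Take $\Lambda>1$, put $X=V-U$, and perform the following operations.

1. Copy $x$ to $\Lambda U$ and erase it at $U$. Copy $y$ to $-\Lambda V$ and erase it at $-V$.
2. At $V$, apply $|x\rangle\mapsto\sum_\xi\omega^{x\xi}|\xi\rangle$. At $-U$, apply $|y\rangle\mapsto\sum_\zeta\omega^{y\zeta}|\zeta\rangle$.
3. Copy $\xi$ to $X$ and $\Lambda V$. Copy $\zeta$ to $X$ and $-\Lambda U$.
4. Multiply by $\omega^{\xi\zeta}$ at $X$. Erase all copies outside $\pm\Lambda U,\pm\Lambda V$.

By Lemma 4, the costs for $x$ and $\xi$, in units of $\log\ell$, are
$$\tfrac12\big((\Lambda-1)c+|\Lambda U-V|-|U-V|\big)
\quad\text{and}\quad
\tfrac12\big(\Lambda c+|(\Lambda-1)V+U|\big).$$
The costs for $y$ and $\zeta$ are the same. As $\Lambda\to\infty$,
$$|\Lambda U-V|=\Lambda c-\tfrac{\langle U,V\rangle}{c}+o(1),\qquad
|(\Lambda-1)V+U|=(\Lambda-1)c+\tfrac{\langle U,V\rangle}{c}+o(1).$$
So the total cost is $(4\Lambda c-2c-|U-V|+o(1))\log\ell$. The resulting tensor is
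$$\sum_{x,y,\xi,\zeta}\omega^{(x+\zeta)(y+\xi)}\,|x\rangle_{\Lambda U}|\zeta\rangle_{-\Lambda U}|\xi\rangle_{\Lambda V}|y\rangle_{-\Lambda V}.$$
Since $\omega^{AB}=\ell^{-1}\sum_{u,v}\omega^{-uv+uA+vB}$, local Fourier transforms turn it into
$$\sum_{u,v}\omega^{-uv}\,|u\rangle_{\Lambda U,-\Lambda U}\,|v\rangle_{\Lambda V,-\Lambda V}.$$
By (1), copying $u$ and $v$ to the origin is free. Cancel the phase there and erase these copies. Two wires remain, with total price $4\Lambda c\log\ell$. Subtract the cost and let $\Lambda\to\infty$. ∎

## 3. The commutator bound

Fix $b,c>0$ and $0<\theta\le\pi/2$. Define the unit vectors
$$\mathbf e=(1,0),\qquad \mathbf f=(\cos\theta,\sin\theta),\qquad \mathbf f'=(-\cos\theta,\sin\theta)$$
and the points
$$L=-b\,\mathbf e,\qquad R=b\,\mathbf e,\qquad L'=c\,\mathbf f',\qquad R'=c\,\mathbf f.$$
Put $a=|LL'|=|RR'|$. These points form a symmetric trapezoid, or a triangle with $L'=R'$ when $\theta=\pi/2$.

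Take $q^2$ variables $t_{uv}$, for $u,v\in[q]$. Let $H$ be the space of polynomials with all individual degrees at most $q^2$. Let $H_0\subset H$ consist of those with all individual degrees at most $q^2-1$. Their dimensions $h=g^{q^2}$ and $h_0=(g-1)^{q^2}$ satisfy
$$h/h_0=(1+q^{-2})^{q^2}<3 .$$

For a linear map $\phi:H_0\to H$, put
$$\langle\phi\rangle=\sum_{\mu}|\mu\rangle_L\otimes\phi(\mu)_R ,$$
where $\mu$ runs over the monomials of $H_0$. Precomposing $\phi$ with an endomorphism of $H_0$ is a local operation at $L$. Postcomposing it with an endomorphism of $H$ is a local operation at $R$.

Multiplication by $t_{xy}$ maps $H_0$ to $H$. Define
$$\mathcal T_q=\sum_{x,y\in[q]}|x\rangle_{L,L'}\,|y\rangle_{R,R'}\otimes\langle t_{xy}\rangle .$$

**Proposition 6.** *As $q\to\infty$,*
$$\operatorname{pr}(\mathcal T_q)\ge2b\log h+(a+b+c)\log q-O\big(\sqrt{\log q}\big).$$
*The implied constant depends only on the four points.*

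*Proof.* Choose $\ell\in\{q-1,q\}$ invertible in $K$, and a primitive $\ell$-th root of unity $\omega$. Restrict $\mathcal T_q$ to $x,y\in[\ell]$. For $\bar x,\bar y\in[\ell]$, define the derivation
$$\nabla_{\bar x\bar y}=\sum_{u,v\in[\ell]}\omega^{u\bar x+v\bar y}\frac{\partial}{\partial t_{uv}}.$$
It preserves both $H_0$ and $H$. In every characteristic, the product rule gives
$$\nabla_{\bar x\bar y}\circ t_{xy}-t_{xy}\circ\nabla_{\bar x\bar y}=\omega^{x\bar x+y\bar y}\,\iota,\tag{2}$$
where $\iota:H_0\to H$ is the inclusion.

Take $\Lambda>\max(b,c)$ and put $\sigma=|\mathbf e-\mathbf f|=|\mathbf e+\mathbf f'|$. Abbreviate
$$\Psi_{xy\bar x\bar y}=
|x\rangle_{-\Lambda\mathbf e,\Lambda\mathbf f'}\;
|\bar x\rangle_{\Lambda\mathbf e,-\Lambda\mathbf f'}\;
|y\rangle_{\Lambda\mathbf e,\Lambda\mathbf f}\;
|\bar y\rangle_{-\Lambda\mathbf e,-\Lambda\mathbf f}.$$
Summing over all four labels, set
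$$S_R=\sum\Psi_{xy\bar x\bar y}\otimes\langle\nabla_{\bar x\bar y}\circ t_{xy}\rangle,\qquad
S_L=\sum\Psi_{xy\bar x\bar y}\otimes\langle t_{xy}\circ\nabla_{\bar x\bar y}\rangle.$$

*Step 1: the difference has a high price.* By (2),
$$S_R-S_L=\mathcal F(-\Lambda\mathbf e,\Lambda\mathbf f')\otimes\mathcal F(\Lambda\mathbf e,\Lambda\mathbf f)\otimes\langle\iota\rangle.$$
Lemma 5, (P2) and (P3) give
$$\operatorname{pr}(S_R-S_L)\ge2\Lambda(2+\sigma)\log\ell+2b\log h_0.\tag{3}$$

*Step 2: building each term from $\mathcal T_q$.* Fix $P\in\{L,R\}$. Copy $y$ from $R,R'$ to $\Lambda\mathbf e,\Lambda\mathbf f$. By Lemma 4, this costs
$$\tfrac12\big((\Lambda-b)+\Lambda\sigma+(\Lambda-c)-a\big)\log\ell.$$
Copy $x$ symmetrically to $-\Lambda\mathbf e,\Lambda\mathbf f'$. Together these two operations cost
$$\big(\Lambda(2+\sigma)-(a+b+c)\big)\log\ell.$$

Next create $\bar x$ and $\bar y$ at $P$, and copy each to its two positions in $\Psi$. In units of $\log\ell$, Lemma 4 bounds the cost by
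$$\Lambda\sigma+\tfrac12\big(|P-\Lambda\mathbf e|+|P+\Lambda\mathbf e|\big)+\tfrac12\big(|P+\Lambda\mathbf f|+|P+\Lambda\mathbf f'|\big).$$
The middle term equals $\Lambda$. Since $P$ is horizontal and $\mathbf f+\mathbf f'$ is vertical,
$$|P+\Lambda\mathbf f|^2+|P+\Lambda\mathbf f'|^2=2(\Lambda^2+b^2).$$
The last term is therefore at most $\sqrt{\Lambda^2+b^2}\le\Lambda+b^2/(2\Lambda)$.

The point $P$ holds $\bar x$ and $\bar y$. It can therefore compose $t_{xy}$ with $\nabla_{\bar x\bar y}$ on its own side, for free. Now erase all copies of $x,y,\bar x,\bar y$ at $L,R,L',R'$. The result is $S_P$, so
$$\operatorname{pr}(S_P)\le\operatorname{pr}(\mathcal T_q)+\Big(2\Lambda(2+\sigma)-(a+b+c)+\frac{b^2}{2\Lambda}\Big)\log\ell.\tag{4}$$

*Step 3: comparison.* Both $S_L$ and $S_R$ are placed on a set of at most eight points, of diameter $2\Lambda$. By (P4),
$$\operatorname{pr}(S_R-S_L)\le\max_P\operatorname{pr}(S_P)+14\Lambda .$$
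Combining this with (3) and (4) gives
$$\operatorname{pr}(\mathcal T_q)\ge2b\log h_0+\Big(a+b+c-\frac{b^2}{2\Lambda}\Big)\log\ell-14\Lambda.$$
Take $\Lambda=\sqrt{\log q}$, and use $h_0>h/3$ and $q/2\le\ell\le q$. ∎

Since $D=h^k$ and $n=q^k$, we obtain the following consequence. For every $\eta>0$, all sufficiently large $q$, and all $k$,
$$\operatorname{pr}(\mathcal T_q^{\otimes k})\ge2b\log D+(a+b+c-\eta)\log n.\tag{5}$$

## 4. The tensor of conjugates

Let $\alpha$ be admissible. There are automorphisms $\sigma_1,\dots,\sigma_D$ of $K$ for which the elements $\alpha_j=\sigma_j(\alpha)$ are distinct. If $\alpha$ is algebraic, send it to $D$ distinct roots of its minimal polynomial, which is separable because prime fields are perfect. If $\alpha$ is transcendental, send it to $\alpha^j$. In both cases, these maps extend to automorphisms of the algebraically closed field $K$.

For $A\in K^{n\times n}$, define
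$$\mathcal C(A)=\sum_{j=1}^D\ \sum_{x,y\in[n]}\sigma_j(A_{xy})\;|x\rangle_{L,L'}\,|y\rangle_{R,R'}\,|j\rangle_{L,R}.$$
This is additive in $A$. Each matrix $\sigma_j(A)$ has the same rank and support as $A$.

Identify $[n]$ with $[q]^k$ through base-$q$ digits. For $\Omega\subseteq[n]^2$, write $\mathcal C(A)|_\Omega$ and $\mathcal T_q^{\otimes k}|_\Omega$ for the sums of the terms with $(x,y)\in\Omega$.

**Lemma 7.** *For every $\Omega\subseteq[n]^2$, we have $\mathcal T_q^{\otimes k}|_\Omega\le\mathcal C(M(\alpha))|_\Omega$.*

*Proof.* View $H^{\otimes k}$ as a space of polynomials in variables $t_{i,u,v}$, with $i\in[k]$. The Kronecker substitution
$$\kappa:\ t_{i,u,v}\longmapsto X^{g^{\,iq^2+uq+v}}$$
is a linear isomorphism from $H^{\otimes k}$ onto the polynomials in $X$ of degree less than $D$. It sends $\mathbf t_{xy}=\prod_it_{i,x_i,y_i}$ to $X^{\nu(x,y)}$.

Let $\lambda_1(X),\dots,\lambda_D(X)$ be the Lagrange basis for the nodes $\alpha_1,\dots,\alpha_D$. Apply the local maps
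$$|j\rangle_L\mapsto\sum_\mu\kappa(\mu)(\alpha_j)\,|\mu\rangle_L,\qquad
|j\rangle_R\mapsto\kappa^{-1}(\lambda_j),$$
where $\mu$ runs over the monomials of $H_0^{\otimes k}$. For fixed $x,y,\mu$, the resulting polynomial at $R$ is
$$\kappa^{-1}\Big(\sum_j\alpha_j^{\nu(x,y)}\,\kappa(\mu)(\alpha_j)\,\lambda_j\Big)=\mathbf t_{xy}\,\mu .$$
The equality is Lagrange interpolation, which applies because $\mathbf t_{xy}\mu\in H^{\otimes k}$. This is the corresponding term of $\mathcal T_q^{\otimes k}$. ∎

## 5. Proofs of the theorems

### Proof of Theorem 2

The hypothesis says that $(2\rho-1)^2+\beta^2<1$. Choose $a>\beta$ and $b>2\rho-1$ with $a^2+b^2=1$. Use the rectangle
$$L=(-b,0),\quad R=(b,0),\quad L'=(-b,a),\quad R'=(b,a),$$
for which $c=1$. Put
$$z=\tfrac12\min\{a-\beta,\ b-2\rho+1\},$$
so that $0<z<\min(a,b)$. By Lemma 7 and (5), for sufficiently large $q$,
$$\operatorname{pr}(\mathcal C(M(\alpha)))\ge2b\log D+(a+b+1-z^2/2)\log n.\tag{6}$$

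Suppose that $M(\alpha)=B+S$, where $\operatorname{rank}B\le n^\rho$ and the support $G$ of $S$ has size at most $n^{1+\beta}$. We show that both $\mathcal C(B)$ and $\mathcal C(S)$ have price at most
$$2b\log D+(a+b+1-z^2)\log n.\tag{7}$$

*The low-rank part.* Put $P=(-z,0)$ and $Q=(z,0)$. The tensor
$$\sum_{j,x,y}\sigma_j(B_{xy})\,|x,j\rangle_P\,|y,j\rangle_Q$$
is a block-diagonal matrix of rank at most $Dn^\rho$. Its price is at most $2z(\log D+\rho\log n)$.

Copy $j$ from $P$ to $L$ and from $Q$ to $R$, at total cost $2(b-z)\log D$. Copy $x$ from $P$ to $L,L'$, and copy $y$ from $Q$ to $R,R'$. By Lemma 4, these last two operations together cost at most
$$\big(b-z+a+\sqrt{a^2+(b-z)^2}\big)\log n .$$
Erasing all labels at $P$ and $Q$ leaves $\mathcal C(B)$.

The coefficients of $\log D$ sum to $2b$. Since $\sqrt{1-2bz+z^2}\le1-bz+z^2/2$, the coefficient of $\log n$ is at most
$$a+b+1-z(b-2\rho+1)+z^2/2\le a+b+1-z^2.$$

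*The sparse part.* Put $O=(0,0)$ and $O'=(0,z)$. Start with
$$\Big(\sum_{(x,y)\in G}|x,y\rangle_{O,O'}\Big)\otimes\Big(\sum_j|j\rangle_{L,O,R}\Big).$$
By (P3) and (1), its price is at most $z(1+\beta)\log n+2b\log D$.

The point $O$ holds $x,y,j$, so it can multiply by $\sigma_j(S_{xy})$ for free. Here we use that all conjugates of $S$ have the same support $G$.

Copy $x$ from $O,O'$ to $L,L'$, and copy $y$ from $O,O'$ to $R,R'$. By Lemma 4, the total cost is at most
$$\big(b+a+\sqrt{b^2+(a-z)^2}-z\big)\log n .$$
Erasing all labels at $O$ and $O'$ leaves $\mathcal C(S)$. Since $\sqrt{1-2az+z^2}\le1-az+z^2/2$, the coefficient of $\log n$ is at most
$$a+b+1-z(a-\beta)+z^2/2\le a+b+1-z^2.$$

This proves (7) for both parts. We have $\mathcal C(M(\alpha))=\mathcal C(B)+\mathcal C(S)$, and the rectangle has diameter at most $2$. Thus (P4), (6) and (7) give $(z^2/2)\log n\le6$, which is false for large $k$. ∎

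### Proof of Theorem 1

We use the standard removal of gates of high degree; see [Pud94] and [KV19, Section 1.2]. Put
$$\rho=\frac12+\frac{d-1}{2\sqrt{(d-1)^2+4}},\qquad
\beta_0=2\sqrt{\rho(1-\rho)}=\frac2{\sqrt{(d-1)^2+4}}.$$
Then $dE_d^*=(d-1)\rho+1+\beta_0$. We may assume that $\varepsilon$ is small enough that $E_d^*-\varepsilon\ge1$ and $\beta_0-d\varepsilon\ge0$.

Suppose that a depth-$d$ circuit for $M(\alpha)$ has at most $s=n^{E_d^*-\varepsilon}$ edges. Call a gate *heavy* if its fan-in exceeds $\Delta=s/n^\rho\ge1$. There are at most $n^\rho$ heavy gates.

Each matrix entry is the sum of the weights of the paths from the corresponding input to the corresponding output. Group the paths that have a heavy interior vertex according to their last such vertex. Each group contributes a matrix of rank at most one. Together they contribute a matrix of rank at most $n^\rho$.

To specify any remaining path, choose its last edge and walk backwards through at most $d-1$ gates, each of fan-in at most $\Delta$. The number of these paths is at most
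$$s\Delta^{d-1}=n^{d(E_d^*-\varepsilon)-(d-1)\rho}=n^{1+\beta_0-d\varepsilon}.$$
They contribute a matrix with at most that many nonzero entries. This contradicts Theorem 2 with $\beta=\beta_0-d\varepsilon$. ∎

### Proof of Theorem 3

Use the triangle with $b=2\varepsilon$, $c=1$ and apex $L'=R'=(0,1)$. Then $a=\sqrt{1+b^2}\le1+2\varepsilon^2$, and the diameter is at most $2$. Take $q$ large enough that (5) holds with $\eta=\varepsilon^2$.

Let $B$ have rank at most $n^{1/2-\varepsilon}$. Let $\Omega$ be the set of positions where it agrees with $M(\alpha)$, and write $|\Omega|=\gamma n^2$. We may assume $\gamma>0$.

Start from $\sum_{j,x,y}\sigma_j(B_{xy})|x,j\rangle_L|y,j\rangle_R$, and copy $x$ and $y$ to the apex. This gives
$$\operatorname{pr}(\mathcal C(B))\le2b\log D+\big(b(1-2\varepsilon)+2a\big)\log n.\tag{8}$$
The apex holds both $x$ and $y$, so it can discard any set of pairs $(x,y)$. By Lemma 7, for every $\Omega'\subseteq\Omega$,
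$$\mathcal T_q^{\otimes k}|_{\Omega'}\le\mathcal C(M(\alpha))|_{\Omega'}=\mathcal C(B)|_{\Omega'}\le\mathcal C(B).\tag{9}$$

We now recover the whole tensor by symmetry, as in the hole-fixing arguments of fast matrix multiplication [DWZ23]. Identify $[n]$ with $\mathbb Z_q^k$. For $u,v\in\mathbb Z_q^k$, translate $x$ by $u$ and $y$ by $v$, and rename each variable $t_{i,r,s}$ as $t_{i,r+u_i,s+v_i}$. These are local permutations of bases. They send $\mathcal T_q^{\otimes k}|_{\Omega'}$ to $\mathcal T_q^{\otimes k}|_{\Omega'+(u,v)}$.

Take $J=\lceil3\gamma^{-1}\ln n\rceil$ independent uniformly random translates of $\Omega$. The expected number of uncovered pairs is at most $n^2e^{-\gamma J}<1$. Hence $[n]^2$ can be partitioned into at most $J$ sets, each contained in a translate of $\Omega$.

By (9), $\mathcal T_q^{\otimes k}$ is therefore a sum of at most $J$ restrictions of $\mathcal C(B)$. Now (P4), (5) and (8) give
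$$4\log J\ge\big(1-a+2\varepsilon b-\varepsilon^2\big)\log n\ge\varepsilon^2\log n.$$
Since $J\le4\gamma^{-1}\ln n$, we conclude that
$$\gamma\le4n^{-\varepsilon^2/4}\ln n\le n^{-\varepsilon^2/5}$$
for large $k$. ∎

## References

- [Alm26] J. Alman. Superlogarithmic-rank matrix rigidity for the Walsh–Hadamard transform. arXiv:2608.06592.
- [BHPT20] A. Bhangale, P. Harsha, O. Paradise, A. Tal. Rigid matrices from rectangular PCPs. FOCS 2020.
- [DWZ23] R. Duan, H. Wu, R. Zhou. Faster matrix multiplication via asymmetric hashing. FOCS 2023.
- [Fri93] J. Friedman. A note on matrix rigidity. *Combinatorica* 13, 1993.
- [GT18] O. Goldreich, A. Tal. Matrix rigidity of random Toeplitz matrices. *Computational Complexity* 27, 2018.
- [KV19] M. Kumar, B. L. Volk. Lower bounds for matrix factorization. arXiv:1904.01182.
- [Lok00] S. Lokam. On the rigidity of Vandermonde matrices. *Theoretical Computer Science* 237, 2000.
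- [OAIa] OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint, 2026. Cited as reported in [Tom26], reference 78.
- [OAIb] OpenAI. Companion preprint to [OAIa], 2026. Cited as reported in [Tom26], reference 81.
- [Pud94] P. Pudlák. Communication in bounded depth circuits. *Combinatorica* 14, 1994.
- [RT00] J. Radhakrishnan, A. Ta-Shma. Bounds for dispersers, extractors, and depth-two superconcentrators. *SIAM J. Discrete Math.* 13, 2000.
- [Sho90] V. Shoup. New algorithms for finding irreducible polynomials over finite fields. *Math. Comp.* 54, 1990.
- [SS96] V. Shoup, R. Smolensky. Lower bounds for polynomial evaluation and interpolation problems. *Computational Complexity* 6, 1996/97.
- [SSS97] M. A. Shokrollahi, D. Spielman, V. Stemann. A remark on matrix rigidity. *Information Processing Letters* 64, 1997.
- [Str87] V. Strassen. Relative bilinear complexity and matrix multiplication. *J. Reine Angew. Math.* 375/376, 1987.
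- [Tom26] T. S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720.
- [Ye26] L. Ye. New perspectives on depth-2 linear circuits. arXiv:2612.05835.
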